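\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\title{Schoenberg's problem for quotients of $\ell_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $2<q<\infty$, the function $\exp(-\|x\|_q^r)$ is not positive definite on $\R^3$ for any $r>0$. We solve the same problem for all three-dimensional quotients $X$ of $\ell_q^m$. The function $\exp(-\|x\|_X^r)$ is positive definite for some $r>0$ if and only if no coordinate plane of $X^*$ is the range of a projection of norm one. This holds for a generic quotient. The exponent must satisfy $r<\min\{1,q-3/2\}$, and for a generic quotient of $\ell_q^4$ the best exponent tends to $1/2$ as $q\to2$.
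\end{abstract}

\section{Introduction}

Let $X=(\R^n,\|\cdot\|)$ be a normed space and $0<r\le2$. The function $\exp(-\|x\|^r)$ is positive definite precisely when $X$ embeds isometrically in $L_r$ \cite{BDK}. Equivalently, $\|x\|^r$ is the \emph{$L^r$-cosine transform} of a positive even measure:
\begin{equation}\label{levy}
\|x\|^r=\int_{\Sp^{n-1}}|\ip{x}{\xi}|^r\,d\mu(\xi).
\end{equation}
For $r<2$ an even signed measure is determined by its transform, and a space that embeds in $L_r$ also embeds in $L_s$ for $0<s<r$; see \cite{Kbook} for these facts. We write $r(X)$ for the supremum of the admissible exponents, and put $r(X)=0$ if there are none.

In 1938 Schoenberg \cite{Sch} asked for the admissible exponents of $\ell_q^n$, $q>2$. Every normed plane embeds in $L_1$, so their existence first becomes a question in dimension three. Dor \cite{Dor} excluded $r=1$ there, and Koldobsky \cite{K91} and Zastavnyi \cite{Z} proved that $r(\ell_q^3)=0$. The \emph{second derivative test} of Koldobsky and Lonke \cite{KL} identifies the obstruction: the first two derivatives of the norm in one fixed direction vanish on a whole plane.

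Subspaces of $\ell_q^m$ can be Euclidean, for instance when $q=4$. Quotients behave differently. Lonke \cite{L26} has recently extended Dor's theorem to them: no quotient of $\ell_q^m$ of dimension at least three embeds in $L_1$. He also points out that the second derivative test does not apply to $\ell_q^4/[v]$ when all coordinates of $v$ are nonzero. For $v=(1,-1,-1,1)$ this is the dual of the span of three Rademacher functions in $L_p$, where $1/p+1/q=1$. His argument is specific to $L_1$, and it leaves Schoenberg's problem for quotients undecided in the range $0<r<1$.

We show that the theorem of Koldobsky and Zastavnyi, unlike Dor's, does not extend to quotients, and we determine exactly which three-dimensional quotients have $r(X)>0$. In Section~2 we compute the second derivatives of a quotient norm and use them to invert (\ref{levy}). In Section~3 we study the sign of the resulting density. Its limit as $r\to0$ is nonnegative, in agreement with the theorem of Kalton, Koldobsky, Yaskin and Yaskina \cite{KKYY} that every three-dimensional normed space embeds in $L_0$. Finding the zeros of this limit gives the classification, Theorem~\ref{main}. A closer analysis gives $r(X)\le q-3/2$, and
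$$\lim_{q\to2^+}r(\ell_q^4/[v])=\tfrac12$$
when $v$ has no zero coordinate (Theorem~\ref{half}). These spaces tend to Euclidean space, whose exponent is $2$. They are also simple examples of Banach spaces that embed in some $L_r$, $r<1$, but not in $L_1$; earlier ones were constructed for this purpose in \cite{K96,KK}.

In dimensions $n\ge4$ our results are only partial. We prove that $r(X)=0$ if $m\le2n-3$, and we do not decide the remaining cases.

\section{Differentiation of quotient norms}

Throughout, $2<q<\infty$, $p=q/(q-1)$, and
$$\beta=p-1,\qquad \gamma=2-p,\qquad s^{[a]}=|s|^a\operatorname{sgn}s .$$
An $n$-dimensional quotient of $\ell_q^m$ is given by vectors $a_1,\dots,a_m$ spanning $\R^n$, which we may take to be nonzero. Its norm and the dual norm are
$$N(x)=\min\Big\{\|t\|_q:\ \sum t_ia_i=x\Big\},\qquad
\|u\|_*=\Big(\sum|\ip{a_i}{u}|^p\Big)^{1/p}.$$
We call the subspaces $a_i^\perp$ the \emph{coordinate planes} of $X^*$. The functions $F=N^q/q$ and $G=\|\cdot\|_*^p/p$ are Legendre transforms of each other. Both are strictly convex and of class $C^1$, and their gradients are mutually inverse homeomorphisms of $\R^n$. Put
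$$d_i(x)=\ip{a_i}{\nabla F(x)},\qquad y_i=d_i^{[\beta]},\qquad\text{so that}\quad x=\sum y_i(x)a_i .$$
For $s\in[0,\infty)^m$, let $B(s)$ be the symmetric matrix defined by
\begin{equation}\label{B}
\ip{B(s)x}{x}=\min\Big\{\sum s_it_i^2:\ \sum t_ia_i=x\Big\}.
\end{equation}

\begin{thrm}\label{hess}
The map $B$ is Lipschitz. The function $F$ belongs to $C^2(\R^n)$, and
\begin{equation}\label{hessF}
\nabla^2F(x)=\beta^{-1}B\big(|d_1(x)|^\gamma,\dots,|d_m(x)|^\gamma\big).
\end{equation}
In particular $\nabla^2F$ is locally H\"older of order $\gamma$, and
\begin{equation}\label{kernel}
\ker\nabla^2F(x)=\operatorname{span}\{a_i:\ d_i(x)=0\}.
\end{equation}
\end{thrm}

The second result concerns $n=3$. For $0\le r<1$ and $x\ne0$ let
\begin{equation}\label{g}
g_r=N^{r-q}\Delta F+(r-q)N^{r-2q}|\nabla F|^2 .
\end{equation}
Thus $g_r=\Delta(N^r)/r$ for $r>0$, and $g_0=\Delta\log N$. For orthogonal unit vectors $\theta,\xi$ write $\theta_t=\sqrt{1-t^2}\,\theta+t\xi$, and set
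$$J_r(\theta,\xi)=r\int_0^1\Big(g_r(\theta)-\frac{g_r(\theta_t)+g_r(\theta_{-t})}2\Big)\frac{dt}{t^{1+r}},\qquad J_0=0,$$
\begin{equation}\label{f}
f_r(\xi)=\int_{\Sp^2\cap\xi^\perp}\big(g_r(\theta)+J_r(\theta,\xi)\big)\,d\theta .
\end{equation}

\begin{thrm}\label{inv}
Let $n=3$ and $0<r<1$. Then $f_r\in L^1(\Sp^2)$ and
$$N(x)^r=\frac1{8\pi^2}\int_{\Sp^2}|\ip{x}{\xi}|^rf_r(\xi)\,d\xi .$$
Hence $X$ embeds in $L_r$ if and only if $f_r\ge0$ almost everywhere. Moreover, $f_r\to f_0$ uniformly as $r\to0$.
\end{thrm}

\begin{proof}[Proof of Theorem~\ref{hess}]
If all $s_i>0$, then $B(s)=(\sum a_ia_i^T/s_i)^{-1}$, and therefore
$$\partial B/\partial s_i=b_ib_i^T,\qquad b_i=B(s)a_i/s_i .$$
We bound $b_i$ by a standard formula for weighted least squares (compare \cite{BT}). By Cauchy--Binet, $\det B^{-1}=\sum_{|I|=n}\det(a_I)^2\prod_{k\in I}s_k^{-1}$. The logarithmic gradient of this identity with respect to $a_i$ is
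\begin{equation}\label{b}
b_i=\sum_{I\ni i}w_I\,a_i^I .
\end{equation}
Here $I$ runs over the bases among the $a_k$, the vectors $(a_k^I)_{k\in I}$ form the dual basis, and the $w_I$ are probability weights proportional to $\det(a_I)^2\prod_{k\in I}s_k^{-1}$. So the $b_i$ are bounded, and $B$ is Lipschitz on the open orthant. By (\ref{B}), $B(s+\varepsilon(1,\dots,1))$ decreases to $B(s)$ as $\varepsilon\downarrow0$. Hence $B$ is Lipschitz on the closed orthant too.

Since $p<2$, the function $G$ is strongly convex on bounded sets, so $\nabla F$ is locally Lipschitz. Where no $d_i$ vanishes, (\ref{hessF}) follows by inverting $\nabla^2G$. The closed set $\{d_i=0\}$ has measure zero, because by strict convexity it meets each line parallel to $a_i$ at most once. Thus the derivative of the locally Lipschitz map $\nabla F$ agrees almost everywhere with a locally H\"older function. This proves (\ref{hessF}) everywhere, and (\ref{kernel}) follows from (\ref{B}).
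\end{proof}

On the unit sphere, (\ref{g}) now takes the form
\begin{equation}\label{gT}
g_r=\omega\,T(|d_1|^\gamma,\dots,|d_m|^\gamma)+\widetilde\omega,\qquad T=\operatorname{tr}B,\quad \omega=N^{r-q}/\beta>0 .
\end{equation}
The functions $\omega,\widetilde\omega,d_i,T$ are Lipschitz, and $\partial T/\partial s_i=|b_i|^2\ge0$.

The next proof uses Koldobsky's Fourier method \cite{Kbook}. As in \cite{L03}, we compare two Fourier transforms away from the origin and remove the polynomial ambiguity by homogeneity.

\begin{proof}[Proof of Theorem~\ref{inv}]
We first check absolute convergence. Fix $\rho$ with $\max\{r,\gamma\}<\rho<1$. By (\ref{gT}),
$$|g_r(\theta_t)-g_r(\theta)|\le C\sum_i|t|\,(|t|+|d_i(\theta)|)^{\gamma-1}\le C|t|^\rho\sum_i|d_i(\theta)|^{\gamma-\rho}.$$
For two points $x,x'$ we have
$$\ip{\nabla F(x)-\nabla F(x')}{x-x'}=\sum_i\big(y_i^{[q-1]}-(y_i')^{[q-1]}\big)(y_i-y_i')\ge c|x-x'|^q .$$
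Hence $\{|d_i|\le\delta\}$ meets each line parallel to $a_i$ in a set of length at most $C\delta^\beta$. As $\rho-\gamma<\beta$, the homogeneous function $|d_i|^{\gamma-\rho}$ is locally integrable in $\R^3$, and so integrable on $\Sp^2$. The integrals defining $f_r$ therefore converge absolutely, jointly in $(\xi,\theta,t)$.

Put $M_\xi(t)=\int_{\Sp^2\cap\xi^\perp}g_r(\theta_t)\,d\theta$ for $|t|\le1$, and $M_\xi(t)=0$ otherwise. This function is even in $t$, and
$$f_r(\xi)=r\int_0^\infty(M_\xi(0)-M_\xi(t))\,t^{-1-r}\,dt .$$
We use the convention $\widehat\phi(x)=\int\phi(y)e^{-i\ip xy}dy$. On the line, $(|t|^r)^\wedge=-\kappa|z|^{-1-r}$ in the sense of finite parts, with $\kappa=2\Gamma(1+r)\sin(\pi r/2)$. Let $\phi$ be an even Schwartz function, and let $R_\theta(z)$ be its integral over the plane $\ip x\theta=z$. In polar coordinates,
$$\int_{\R^3}g_r\widehat\phi=\int_{\Sp^2}g_r(\theta)\int_0^\infty t^r\widehat\phi(t\theta)\,dt\,d\theta
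=\kappa\int_{\Sp^2}g_r(\theta)\int_0^\infty\frac{R_\theta(0)-R_\theta(z)}{z^{1+r}}\,dz\,d\theta .$$
Furthermore,
$$\int_{\Sp^2}g_r(\theta)R_\theta(z)\,d\theta=\int_{\R^3}\phi(x)\,|x|^{-1}M_{x/|x|}(z/|x|)\,dx ,$$
since both sides are continuous in $z$ and have the same integral against any test function of $z$. Fubini's theorem now gives $r\widehat{g_r}(x)=\kappa|x|^{-1-r}f_r(x/|x|)$. Since $rg_r=\Delta(N^r)$ as distributions on $\R^3$,
$$(N^r)^\wedge(x)=-\kappa|x|^{-3-r}f_r(x/|x|)\qquad(x\ne0).$$
On the other hand, if $\phi$ vanishes near the origin, then
$$\int_{\R^3}|\ip x\xi|^r\widehat\phi(x)\,dx=-8\pi^2\kappa\int_0^\infty t^{-1-r}\phi(t\xi)\,dt .$$
Integrate this against $f_r(\xi)\,d\xi/8\pi^2$. We find that the two sides of the asserted formula have the same Fourier transform off the origin. Their difference is a polynomial homogeneous of degree $r$, hence zero.

Finally, the functions $g_r$ are uniformly $\gamma$-H\"older on $\Sp^2$ and tend uniformly to $g_0$. For $r<\gamma$ this gives $|J_r|\le Cr/(\gamma-r)$, so $f_r\to f_0$ uniformly.
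\end{proof}

We close the section by recording that Lonke's argument for $L_1$ also covers quotients of the infinite-dimensional space $\ell_q$. One atom in the representation of the dual norm suffices.

\begin{prop}\label{L1}
Let $n\ge3$, and suppose that the dual norm of $X$ satisfies
$$\|u\|_*^p=|\ip au|^p+\int_{\Sp^{n-1}}|\ip\theta u|^p\,d\sigma(\theta),$$
where $a\ne0$ and $\sigma$ is a finite positive measure. Then $X$ does not embed in $L_1$.
\end{prop}

\begin{proof}
Define $N,F,G$ from this dual norm as before, and put $G_0(u)=G(u)-|\ip au|^p/p$. Let $u(\varphi)$, $0\le\varphi\le\pi$, be half of a great circle in $a^\perp$. The path $x(\varphi)=\nabla G(u(\varphi))=\nabla G_0(u(\varphi))$ avoids the origin and has opposite endpoints. It is rectifiable, since each function $\ip\theta{u(\varphi)}^{[\beta]}$ has variation at most $4$. At its points $F(x)=G_0^*(x)$, where the star denotes the Legendre transform. Consequently
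$$F(x+ta)\le G_0^*(x)+\sup_s\,(ts-|s|^p/p)=F(x)+|t|^q/q .$$
Thus $N(x+ta)+N(x-ta)-2N(x)\le C|t|^q$ along the path. By \cite[Theorem~1]{L26}, if $N$ embeds in $L_1$, the arclength integral of this second difference along a rectifiable path with opposite endpoints is at least $ct^2$ for small $t$, with $c>0$. This contradicts $q>2$.
\end{proof}

\section{Application to Schoenberg's problem}

We can now classify the three-dimensional quotients.

\begin{thrm}\label{main}
Let $2<q<\infty$, and let $X$ be the quotient of $\ell_q^m$ given by nonzero vectors $a_1,\dots,a_m$ spanning $\R^3$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $X$ embeds isometrically in $L_r$ for some $0<r\le2$.
\item[\rm(ii)] No plane $a_j^\perp$ is the range of a projection of norm one on $X^*$.
\item[\rm(iii)] For every $j$, the set $\nabla G(a_j^\perp)$ spans $\R^3$.
\end{itemize}
These conditions hold whenever $m\ge4$ and every three of the $a_i$ are linearly independent.
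\end{thrm}

Call a two-dimensional subspace $P$ \emph{degenerate} if there is a vector $v\ne0$ with $\partial_vN=0$ and $\nabla^2N\,v=0$ on $P\setminus\{0\}$. Such a $v$ lies outside $P$, since $\partial_vN(v)>0$. The proof rests on two lemmas. The first is the second derivative test of \cite{KL}, with a proof included for completeness.

\begin{lem}\label{test}
If $X$, of any dimension, contains a degenerate plane, then $r(X)=0$.
\end{lem}

\begin{proof}
Suppose that (\ref{levy}) holds with $0<r<1$, and let $Y$ be a standard Gaussian vector in $P$. The variance $\tau^2$ of $\ip Y\xi$ is at most one. Hence for $|a|\le1$,
$$\mathbb E|\ip Y\xi+a|^r-\mathbb E|\ip Y\xi|^r=c_r\int_0^\infty(1-\cos sa)\,e^{-\tau^2s^2/2}\,\frac{ds}{s^{1+r}}\ge ca^2 .$$
It follows that $\mathbb E[N^r(Y+tv)-N^r(Y)]\ge c't^2$ for small $t$, with $c'>0$. But $\partial_vN^r$ and $\partial_v^2N^r$ vanish on $P\setminus\{0\}$, and $|\partial_v^2N^r(Y+sv)|\le C|Y|^{r-2}$, which is integrable. By Taylor's formula and dominated convergence, the same expectation is $o(t^2)$.
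\end{proof}

\begin{lem}\label{pos}
Let $n=3$. Then $f_0\ge0$, and if $f_0(\xi)=0$ the plane $\xi^\perp$ is degenerate.
\end{lem}

\begin{proof}
Parametrize the unit circle of $\xi^\perp$ by arclength as $e(\varphi)$. Put
$$h=N(e),\qquad b=\partial_\xi N(e),\qquad H=\nabla^2N(e),$$
so that $H\ge0$ and $He=0$. On this circle the planar Laplacian of $\log N$ is $(\log h)''$. Therefore
$$f_0(\xi)=2\int_0^\pi\Big(\frac{H(\xi,\xi)}h-\frac{b^2}{h^2}\Big)d\varphi .$$
Since $b(\varphi+\pi)=-b(\varphi)$, we may assume $b(0)=b(\pi)=0$. Choose $w\in\xi^\perp$ with $\partial_wN(e(0))=0$ and $\ip w{e'(0)}>0$. Set
$$\psi=\partial_wN(e)=h\ip we+h'\ip w{e'},\qquad k=\ip w{e'}/h .$$
Then
$$\psi'=H(e',e')\ip w{e'},\qquad b'=H(e',\xi),\qquad k'=-\psi/h^2 .$$
By strict convexity $\psi>0$ on $(0,\pi)$. With $\lambda=b/\psi$, differentiation gives the Picone-type identity
\begin{equation}\label{picone}
\frac{H(\xi,\xi)}h-\frac{b^2}{h^2}=\Big(\frac{b^2k}\psi\Big)'+\frac{H(\xi-\lambda w,\xi-\lambda w)}h .
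\end{equation}
For small $\varphi>0$, the Cauchy--Schwarz inequality yields
$$b(\varphi)^2\le\int_0^\varphi H(\xi,\xi)\int_0^\varphi H(e',e')\le C\varphi\,\psi(\varphi).$$
Thus $b^2k/\psi$ tends to zero at $0$, and likewise at $\pi$. Integrating (\ref{picone}) gives $f_0(\xi)\ge0$.

If $f_0(\xi)=0$, then the vector $\xi-\lambda w$ lies in the kernel of $H$ throughout $(0,\pi)$. Pairing with $e'$ gives $b'=\lambda\psi'$, so $\lambda$ is constant. The vector $v=\xi-\lambda w$ also satisfies $\partial_vN(e)=b-\lambda\psi=0$. By continuity, evenness and homogeneity, $\xi^\perp$ is degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A vector $\xi\ne0$ is orthogonal to $\nabla G(a_j^\perp)$ exactly when $\|u+t\xi\|_*\ge\|u\|_*$ for all $u\in a_j^\perp$ and all $t$. This says that $\xi\notin a_j^\perp$ and that the projection onto $a_j^\perp$ along $\xi$ has norm one. So (ii) and (iii) are equivalent.

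The maps $\nabla F$ and $\nabla G$ are odd, positively homogeneous homeomorphisms. If either one sends a plane into a plane, it sends it onto that plane, because the image of a half circle joins two opposite directions.

If (iii) fails for some $j$, then $P=\nabla G(a_j^\perp)$ is therefore a plane. On it $d_j=0$, and $\nabla^2F\,a_j=0$ by (\ref{kernel}). So $P$ is degenerate, and (i) fails by Lemma~\ref{test}.

Suppose next that (i) fails. By Theorem~\ref{inv} the continuous function $f_0$ cannot be strictly positive. Lemma~\ref{pos} then provides a degenerate plane $P$, with vector $v$, and $\nabla F(P)=v^\perp$. Choose $u\in v^\perp$ that is orthogonal to no $a_i$ except those parallel to $v$. At $x=\nabla G(u)$ we have $\nabla^2F(x)v=0$, so by (\ref{kernel}) some $a_j$ is parallel to $v$. Thus $\nabla G(a_j^\perp)=P$, and (iii) fails.

It remains to make (iii) explicit. Fix $j$, and group the vectors $a_i$ not parallel to $a_j$ according to the plane $\Pi=\operatorname{span}\{a_i,a_j\}$. On $a_j^\perp$ we can write $\ip{a_i}u=c_i\ell_\Pi(u)$, with $c_i\neq0$ and pairwise nonproportional linear forms $\ell_\Pi$. Then
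\begin{equation}\label{span}
\nabla G(u)=\sum_\Pi\ell_\Pi(u)^{[\beta]}z_\Pi,\qquad z_\Pi=\sum_{a_i\in\Pi\setminus\R a_j}c_i^{[\beta]}a_i .
\end{equation}
The functions $\ell_\Pi^{[\beta]}$ are linearly independent on every open sector. Indeed, along a suitable short segment they are nonzero multiples of $(1+\lambda_\Pi t)^\beta$ with distinct $\lambda_\Pi$, and their Taylor coefficients give a Vandermonde system. So the image of any open sector of $a_j^\perp$ has the same span as the vectors $z_\Pi$. In general position these are nonzero multiples of the $a_i$, $i\ne j$, which span $\R^3$ when $m\ge4$.
\end{proof}

\noindent{\bf Remark.}\quad The theorem shows that $r(\ell_q^4/[v])>0$ exactly when $v$ has no zero coordinate. Condition (ii) fails if the set $\{\pm a_i\}$, counted with multiplicities, is invariant under reflection in some $a_j^\perp$. Root systems are examples.

In any dimension $n\geq3$, one has $r(X)=0$ if $m\le2n-3$. To see this, choose two disjoint sets of $m-n+1$ indices, and an index $j$ outside both. Each set supports a nonzero sequence $(\ip{a_i}{u_k})_i$, $k=1,2$. Disjointness gives
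$$\nabla G(su_1+tu_2)=s^{[\beta]}\nabla G(u_1)+t^{[\beta]}\nabla G(u_2).$$
These points fill a plane on which $d_j=0$, and this plane is degenerate by (\ref{kernel}).
\vskip6pt

Our last result concerns the size of the exponent.

\begin{thrm}\label{half}
{\rm(a)} If a three-dimensional quotient of $\ell_q^m$ embeds in $L_r$, $0<r\le2$, then $r<\min\{1,q-3/2\}$.

{\rm(b)} Let $v\in\R^4$ have no zero coordinate, and let $0<r<1/2$. Then $\ell_q^4/[v]$ embeds in $L_r$ for all $q>2$ sufficiently close to $2$.
\end{thrm}

\begin{proof}
(a) Proposition~\ref{L1} gives $r<1$. It is therefore enough to exclude $r=\eta+1/2$ when $\eta=q-2<1/2$. We may assume (iii), and by merging terms of $G$ we may assume that no two $a_i$ are parallel. Let $\Gamma_i=\Sp^2\cap\{d_i=0\}$. Only finitely many points lie on two of these curves; call them \emph{crossings}. We shall show that $f_r$ is negative near the pole of a suitable great circle tangent to $\Gamma_1$.

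Let $x_0\in\Gamma_j$ not be a crossing. Put $u_0=\nabla F(x_0)$ and $G_0=G-|\ip{a_j}\cdot|^p/p$; this function is analytic near $u_0$. In the coordinates $(y,w)\in\R\times a_j^\perp$, the map $\nabla G$ reads
$$(y,w)\longmapsto ya_j+\nabla G_0\big(w+y^{[q-1]}a_j/|a_j|^2\big).$$
This map is of class $C^1$. Its derivative at $(0,u_0)$ is invertible, because $\nabla^2G_0(u_0)$ is positive definite on $a_j^\perp$. Hence, near $x_0$, the function $y=y_j$ is $C^1$ with nonzero gradient, and $\Gamma_j$ is a regular analytic curve.

Near $x_0$ we also have $|d_j|^\gamma=|y|^\eta$, while the other $|d_i|^\gamma$ are positive and Lipschitz. By (\ref{b}), $b_j$ extends continuously to $s_j=0$, where $\ip{b_j}{a_j}=1$. So (\ref{gT}) gives, as $x,x'\to x_0$ on the sphere,
\begin{equation}\label{local}
g_r(x')-g_r(x)=(c_0+o(1))\big(|y(x')|^\eta-|y(x)|^\eta\big)+O(|x'-x|),\qquad c_0>0 .
\end{equation}

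Some great circle $\Sp^2\cap\xi_0^\perp$ is tangent to $\Gamma_1$ and contains no crossing. Otherwise, by analyticity, all tangent great circles of an arc of $\Gamma_1$ would pass through one crossing. A subarc would then lie in a plane through the origin, contrary to (iii) and the observation following (\ref{span}).

We examine $J_r(\theta,\xi)$ for $(\theta,\xi)$ near $(x_0,\xi_0)$, where $x_0$ is any point of this circle. If $x_0$ lies on no $\Gamma_j$, then $J_r$ is bounded. If $x_0\in\Gamma_j$, then (\ref{local}) implies
\begin{equation}\label{dom}
|g_r(\theta_t)-g_r(\theta)|\le C|t|\,(|t|+|y(\theta)|)^{\eta-1},
\end{equation}
and so $|J_r|\le C|y(\theta)|^{-1/2}$. At a transversal intersection, this bound has uniformly bounded integrals over nearby great circle arcs.

At a tangency, $\nabla y(x_0)=\nu\xi_0$ with $\nu\ne0$. Substitute $t=|y(\theta)|\tau$ in the definition of $J_r$. By (\ref{local}), (\ref{dom}) and dominated convergence,
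$$|y(\theta)|^{1/2}J_r(\theta,\xi)\longrightarrow
-\frac{rc_0|\nu|^r}2\int_0^\infty\big(|1+\tau|^\eta+|1-\tau|^\eta-2\big)\frac{d\tau}{\tau^{1+r}}$$
as $(\theta,\xi)\to(x_0,\xi_0)$ with $y(\theta)\ne0$. Since $s^\eta-1\ge\eta\log s$, the last integral is at least
$$\eta\int_0^\infty\log|1-\tau^2|\,\frac{d\tau}{\tau^{1+r}}=\frac{\eta\pi}r\cot\frac{\pi r}2>0 .$$
Thus $J_r\le-c|y|^{-1/2}$ near every tangency.

Cover the circle by finitely many neighbourhoods of these three kinds. For almost every $\xi$ near $\xi_0$ we obtain
$$f_r(\xi)\le C-c\int_{U\cap\xi^\perp}|y_1(\theta)|^{-1/2}\,d\theta,$$
where $U\subset\Sp^2$ is a small neighbourhood of the chosen tangency point $x_0\in\Gamma_1$. On $U\cap\xi_0^\perp$ we have $|y_1(\theta)|\le C|\theta-x_0|^2$. By Fatou's lemma, the integral tends to infinity as $\xi\to\xi_0$. Hence $f_r<0$ on a set of positive measure, and Theorem~\ref{inv} proves (a).

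\medskip
(b) The vectors $a_1,\dots,a_4$ are now fixed. They satisfy $\sum v_ia_i=0$, and any three are independent. Constants may depend on these vectors and on $r$, but not on $\xi$ or on $q$, which is close to $2$.

\emph{Step 1: a lower bound for $f_r$.} Write $g_r=\bar g+D$, where $\bar g$ is obtained from (\ref{gT}) by replacing $T$ with the constant $T(1,\dots,1)$. By (\ref{hessF}), the functions $\bar g$ are uniformly Lipschitz on $\Sp^2$. As $q\to2$ they converge uniformly to $\Delta(N_2^r)/r$, where $N_2$ is the Euclidean quotient norm. Their contribution to (\ref{f}) therefore converges uniformly to the corresponding function for $N_2$. The proof of Theorem~\ref{inv} applies to $N_2$, whose measure in (\ref{levy}) has a positive continuous density. So this contribution is eventually at least some $c_1>0$.

For the remainder, write $d_i=d_i(\theta)$. These numbers are bounded, so
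$$|D(\theta)|\le C\sum_i\big||d_i|^\gamma-1\big|\le C\gamma\sum_i|d_i|^{-r}.$$
Also,
$$|d_i(\theta_t)|^\gamma-|d_i|^\gamma\le(|d_i|+C|t|)^\gamma-|d_i|^\gamma\le C\gamma\log(1+C|t|/|d_i|).$$
Since $T$ is Lipschitz and nondecreasing in each variable, it follows that
$$D(\theta_t)-D(\theta)\le C\gamma\sum_i\Big(\log(1+C|t|/|d_i|)+|t|\,|d_i|^{-r}\Big).$$
Integrating against $t^{-1-r}\,dt$, we get
\begin{equation}\label{lower}
f_r(\xi)\ge c_1-C\gamma\sum_j\int_{\Sp^2\cap\xi^\perp}|d_j(\theta)|^{-r}\,d\theta .
\end{equation}

\emph{Step 2: a sublevel estimate.} We claim that for small $\varepsilon>0$ the set
$$\{u\in\Sp^2\cap a_j^\perp:\ |\ip\xi{\nabla G(u)}|\le\varepsilon\}$$
is covered by at most $C$ arcs of length $C(\varepsilon/\gamma)^{1/2}$.

On $a_j^\perp$ the three numbers $v_i\ip{a_i}u$, $i\ne j$, sum to zero. Up to order and a common factor, they equal $(z,1,-1-z)$ with $0\le z\le1$. This divides the circle into twelve arcs with bi-Lipschitz parameter $z$. On each arc, up to a factor bounded away from $0$ and $\infty$, the function in question is
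$$E(z)=\alpha_0+\alpha_1z^\beta+\alpha_2(1+z)^\beta,\qquad c\le|\alpha_0|+|\alpha_1|+|\alpha_2|\le C .$$
The lower bound on the coefficients holds because the three vectors $a_i$, $i\ne j$, form a basis. If $|\alpha_1|+|\alpha_2|\le|\alpha_0|/4$, then $|E|\ge c$ and there is nothing to cover.

Otherwise put $A_1=\alpha_1z^{-\gamma}$ and $A_2=\alpha_2(1+z)^{-\gamma}$. Then
$$E'=\beta(A_1+A_2),\qquad zE''=-\beta\gamma\Big(A_1+\frac z{1+z}A_2\Big).$$
Solving for $A_1,A_2$ shows that $|E'|+|E''|/\gamma\ge c$ on $(0,1)$. Moreover, $E''$ has at most one zero there. So $(0,1)$ splits into a bounded number of intervals, on each of which $E$ is monotone and either $|E'|\ge c/2$ throughout or $|E''|\ge c\gamma/2$ throughout. The claim follows.

\emph{Step 3: conclusion.} Suppose that $\theta\in\Sp^2\cap\xi^\perp$ and $|d_j(\theta)|\le\delta$, with $\delta$ small. Let $u$ be the orthogonal projection of $\nabla F(\theta)$ onto $a_j^\perp$. Then $c\le|u|\le C$. Since $\nabla G$ is $\beta$-H\"older, $|\nabla G(u)-\theta|\le C\delta^\beta$. Thus $u/|u|$ belongs to the set of Step~2 with $\varepsilon=C\delta^\beta$. Applying $\nabla G$ to the covering arcs, we obtain
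$$\operatorname{length}\{\theta\in\Sp^2\cap\xi^\perp:\ |d_j(\theta)|\le\delta\}\le C(\delta^\beta/\gamma)^{\beta/2}\le C\gamma^{-1/2}\delta^{\beta^2/2}.$$
As $q\to2$ we have $\beta^2/2\to1/2>r$. The integrals in (\ref{lower}) are therefore at most $C\gamma^{-1/2}$, and
$$f_r\ge c_1-C\gamma^{1/2}>0$$
for $q$ close enough to $2$. Theorem~\ref{inv} completes the proof.
\end{proof}

\end{document}
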